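\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Bb}{\mathbf{B}}
\newcommand{\Hg}{\mathcal{H}}
\newcommand{\Xg}{\mathcal{X}}
\newcommand{\Yg}{\mathcal{Y}}
\newcommand{\Dg}{\mathcal{D}}
\newcommand{\ax}{\langle x\rangle}
\newcommand{\aB}{\langle B\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{A short construction of propagators for Schr\"odinger
equations with strong magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
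Aiba and Yajima proved that
$i\pa_tu=-(\nabla-iA(t,x))^2u+V(t,x)u$ has a unique unitary
propagator for a class of singular potentials $V$ which may be as
negative as $-\theta|B|-C\ax^2$, where $B$ is the magnetic field
and $\theta<1$. We give one short proof of both the operator and
the form version of their theorem. After a gauge transform, the
Hamiltonian is a perturbation, with relative bound less than one,
of a magnetic Schr\"odinger operator with positive potential.
Two integrations by parts on test functions and Kato's inequality
give this bound. No second derivatives of $B$ are needed.
\end{abstract}

\section{Introduction, Theorems}

This paper concerns the equation
\begin{equation}\label{Seq}
i\pa_tu=H(t)u,\qquad H(t)=-\nabla_{A(t)}^2+V(t,x),\qquad
\nabla_{A(t)}=\nabla-iA(t,x),
\end{equation}
in $\Hg=L^2(\R^d)$. The potentials $A$ and $V$ are real and
measurable, and $t$ runs over an arbitrary interval $I$.

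\begin{definition}
Let $\Sigma$ be a dense subspace of $\Hg$. A \emph{unitary
propagator on $\Sigma$} is a strongly continuous family
$\{U(t,s)\colon t,s\in I\}$ of unitary operators such that
$U(t,s)U(s,r)=U(t,r)$, $U(t,t)=1$, $U(t,s)\Sigma=\Sigma$, and
$U(\cdot,s)\ph$ is a distributional solution of \eqref{Seq}
whenever $\ph\in\Sigma$.
\end{definition}

The norm and inner product of $\Hg$ are $\|\cdot\|$ and
$(\cdot,\cdot)$, a dot denotes $\pa_t$, and $\Bb(\Yg,\Xg)$ is the
space of bounded operators from $\Yg$ to $\Xg$. We put
$\ax=(1+|x|^2)^{1/2}$ and
\[
B_{jk}=\pa_jA_k-\pa_kA_j,\qquad |B|^2=\sum_{j<k}B_{jk}^2,\qquad
\aB=(1+|B|^2)^{1/2}.
\]
A function $W(t,x)$ is \emph{uniformly of Stummel class} if
\[
\lim_{\delta\to0}\ \sup_{t,x}\int_{|x-y|<\delta}
|W(t,y)|^m\,|x-y|^{2m-d}\,dy=0
\]
for $m=2$, and \emph{uniformly of Kato class} if this holds for
$m=1$. The kernel is read as $|\log|x-y||$ when $d=2m$ and as $1$
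when $d<2m$.

For static potentials the question is whether the Hamiltonian is
essentially selfadjoint on $C_0^\infty=C_0^\infty(\R^d)$.
Leinfelder and Simader \cite{LS} proved this when $V\geq-C\ax^2$
up to a term of Stummel class. Iwatsuka \cite{Iw} showed, for
smooth potentials and sufficiently regular growth of $B$, that
$V$ may go lower by $|B|$. Yajima \cite{Ya} obtained a
time-dependent version of the first result, and Aiba and Yajima
\cite{AY} one of the second. We reprove the main theorems of
\cite{AY} under the following hypotheses.

\begin{assumption}\label{ass}
There are constants $\theta<1$ and $\kappa\geq1$, a continuous
function $C(t)$ and a real function $Q\in C^1(\R^d)$ with
\[
\ax\leq\kappa Q,\qquad |\nabla Q|\leq\kappa\ax Q,
\]
such that the following hold for $t\in I$.
\begin{enumerate}
\item[(1)] $A(t,\cdot)$ and $B(t,\cdot)$ are of class $C^1$, and
$|\nabla B|\leq\kappa\ax\aB$.
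\item[(2)] $V=V_1+V_2$ with real $V_1,V_2$, and
$\theta|B|+V_1+C(t)\ax^2\geq Q^2$.
\item[(3)] $A$ and $V$ are absolutely continuous in $t$ for
a.e.\ $x$, and $|\dot A|^2+|\nabla\cdot\dot A|\leq\kappa Q^2$,
the divergence being distributional.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thO}
In addition to Assumption \ref{ass}, let
$V_1(t,\cdot)\in L^2_\loc$, let $V_2$ be uniformly of Stummel
class, and let $\dot V=W_0+W_1+W_2$ with functions $W_j$ such that
\begin{equation}\label{Wj}
\|Q^{j-2}W_j(t)(1-\Delta)^{-j/2}\|_{\Bb(\Hg)}\leq\kappa,
\qquad t\in I,\quad j=0,1,2.
\end{equation}
Then the following hold for every sufficiently large $C_1$.
\begin{enumerate}
\item[{\rm(a)}] $H(t)$ and $H_0(t)=H(t)+(C(t)+C_1)\ax^2$ are
essentially selfadjoint on $C_0^\infty$. For their closures,
$\Dg=D(H_0(t))$ does not depend on $t$, and $\Dg\subset D(H(t))$.
Give $\Dg$ the graph norm of any $H_0(t_0)$.
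\item[{\rm(b)}] There is exactly one unitary propagator on $\Hg$
such that $U(t,s)\in\Bb(\Dg)$ and, for $\ph\in\Dg$, the map
$(t,s)\mapsto U(t,s)\ph$ is continuous in $\Dg$, is $C^1$ in
$\Hg$, and satisfies
\begin{equation}\label{eqs}
i\pa_tU(t,s)\ph=H(t)U(t,s)\ph,\qquad
i\pa_sU(t,s)\ph=-U(t,s)H(s)\ph.
\end{equation}
\end{enumerate}
\end{theorem}

In the form version, $L_Q$ is the selfadjoint operator
$-\Delta+Q^2$. Its form domain is
$D(L_Q^{1/2})=\{u\in H^1\colon Qu\in L^2\}$.

\begin{theorem}\label{thF}
In addition to Assumption \ref{ass}, let
$V_1(t,\cdot)\in L^1_\loc$, let $V_2$ be uniformly of Kato class,
and let
\begin{equation}\label{Vform}
\|L_Q^{-1/2}|\dot V(t)|L_Q^{-1/2}\|_{\Bb(\Hg)}\leq\kappa,
\qquad t\in I.
\end{equation}
Then the following hold for every sufficiently large $C_1$, with
$\tilde V_1=V_1+(C(t)+C_1)\ax^2$.
\begin{enumerate}
\item[{\rm(a)}] The form
$q_0(t)(u)=\|\nabla_{A(t)}u\|^2+((\tilde V_1+V_2)u,u)$ on
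$C_0^\infty$ is strictly positive and closable. Its closure has
the domain
\begin{equation}\label{Y}
\Yg=\{u\in L^2\colon\nabla_{A(t)}u\in L^2,\
(|B(t)|+|\tilde V_1(t)|+\ax^2)^{1/2}u\in L^2\},
\end{equation}
which does not depend on $t$, and $|u|\in D(L_Q^{1/2})$ for
$u\in\Yg$. Norm $\Yg$ by the closure of any $q_0(t_0)$, and let
$\Xg\supset\Hg$ be its dual with respect to $(\cdot,\cdot)$. Then
$(H(t)u,v)=(\nabla_{A(t)}u,\nabla_{A(t)}v)+(V(t)u,v)$ defines a
norm continuous family in $\Bb(\Yg,\Xg)$.
\item[{\rm(b)}] There is exactly one unitary propagator on $\Yg$
such that $U(t,s)\in\Bb(\Yg)$ and, for $\ph\in\Yg$, the map
$(t,s)\mapsto U(t,s)\ph$ is continuous in $\Yg$, is $C^1$ in
$\Xg$, and satisfies \eqref{eqs}. It has a strongly continuous
extension to $\Bb(\Xg)$.
\end{enumerate}
\end{theorem}

These are Theorems 1.9 and 1.10 of \cite{AY} (we refer to the
arXiv version), without the hypotheses $A\in C^3$,
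$|\pa^2B|\leq C\ax^2\aB$ and $|\nabla(\dot A^2)|\leq CQ^2$.
For static potentials and $Q=\ax$ they also give Theorems 1.7 and
1.8 of \cite{AY}; the operator domains described there follow
because $C_0^\infty$ is a core, respectively a form core.

\begin{remark}
Theorem 1.10(a) of \cite{AY} states $\Yg\subset D(L_Q^{1/2})$.
This must be read with $|u|$ in place of $u$, as above. Indeed,
take $V=0$, $Q=\ax$ and $A=\nabla\phi$ with $\phi=e^{|x|^2}$.
Then $u=e^{i\phi-|x|^2}$ lies in $\Yg$, but
$|\nabla u|\geq2|x|$.
\end{remark}

The proof in \cite{AY} starts from an operator identity of
Iwatsuka. It first establishes two selfadjointness theorems, then
weighted estimates on the operator domain by cut-offs and
mollification, then a substitute for the diamagnetic inequality,
and finally constructs the two propagators separately. We know of
no later proof. Here we start from the splitting
\[
V=(V_1+\theta\aB)+(V_2-\theta\aB).
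\]
After a multiple of $\ax^2$ is added, the first term is positive,
so the ordinary diamagnetic inequality applies to it. The second
term is a perturbation with relative bound less than one.
Consequently every estimate can be made on test functions. A
single comparison lemma then identifies all the domains and
controls the gauge transform, and one construction serves both
theorems. The selfadjointness of $H(t)$ is not an input, but
follows from the construction.

The ingredients are known, and the contribution is this way of
combining them. The use of a quadratic gauge transform with
Kato's theorem on evolution equations is due to Yajima \cite{Ya}.
Lemma \ref{lmB} is the commutator argument of Avron, Herbst and
Simon \cite{AHS}. Multipliers like $B/\aB$ appear in
\cite{Iw,AH,KRRS}, and the sharp leading constant in
\cite{Iw,CT}. Turning form bounds into operator bounds by means
of a weight is a classical device, see \cite{Da}. Lemmas 4.1 and
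4.3 of \cite{AY} use it with weights similar to ours, the latter
to bound the negative part of the potential, and our estimates of
the time derivatives follow those of \cite{AY}.

Section 2 recalls standard facts and proves the commutator
estimate. Section 3 contains the relative bounds and Section 4
the comparison lemma. Both theorems are proved in Section 5.

\section{Preliminaries}

\subsection{Kato's theorem on evolution equations}

We use the Hilbert space case of
\cite[Theorem 5.2, Remarks 5.3 and 5.4]{K70}; see also
\cite[Theorem 3.2]{Ya}.

\begin{theorem}[Kato]\label{thK}
Let $\Yg\subset\Xg$ be Hilbert spaces with dense continuous
embedding, $J$ a compact interval, and
$K\colon J\to\Bb(\Yg,\Xg)$ norm continuous. Let $\Xg_t,\Yg_t$ be
these spaces with equivalent Hilbert norms which change at most
by a factor $e^{c|t-s|}$ between times $s$ and $t$. Suppose that
$K(t)$, with domain $\Yg$, is selfadjoint in $\Xg_t$, and that
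its part in $\Yg_t$ is selfadjoint in $\Yg_t$. Then there are
operators $\tilde U(t,s)$, $t,s\in J$, bounded and jointly
strongly continuous in both $\Xg$ and $\Yg$, such that
$\tilde U(t,s)\tilde U(s,r)=\tilde U(t,r)$, $\tilde U(t,t)=1$
and, for $\ph\in\Yg$,
\[
i\pa_t\tilde U(t,s)\ph=K(t)\tilde U(t,s)\ph,\qquad
i\pa_s\tilde U(t,s)\ph=-\tilde U(t,s)K(s)\ph\qquad\text{in }\Xg.
\]
\end{theorem}

\subsection{Positive potentials}

We need four textbook facts. Let $A\in C^1$ and
$P(x)\geq\lambda>0$, and put
\[
N=-\nabla_A^2+P,\qquad n(u)=\|\nabla_Au\|^2+\|P^{1/2}u\|^2.
\]
\begin{enumerate}
\item[(F1)] $|\nabla|u||\leq|\nabla_Au|$ a.e.\ for
$u\in H^1_\loc$ \cite[Theorem 7.21]{LL}.
\item[(F2)] If $P\in L^2_\loc$, then $N$ is essentially
selfadjoint on $C_0^\infty$, and
$|u|\leq(\lambda-\Delta)^{-1}|Nu|$ for $u\in C_0^\infty$. Both
statements come from Kato's inequality
$(\lambda-\Delta)|u|\leq|Nu|$, valid when $u,Nu\in L^2$
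\cite{K72}, \cite[Section X.4]{RS}.
\item[(F3)] If $P\in L^1_\loc$, then $n$ is closed on
$\{u\in L^2\colon\nabla_Au,\ P^{1/2}u\in L^2\}$ and has
$C_0^\infty$ as a core \cite{Si,LS}.
\item[(F4)] As $\lambda\to\infty$,
$\sup_t\|W(t)(\lambda-\Delta)^{-1}\|\to0$ if $W$ is uniformly of
Stummel class, and
$\sup_t\||W(t)|^{1/2}(\lambda-\Delta)^{-1/2}\|^2\to0$ if $W$ is
uniformly of Kato class. See \cite[Section 1.2]{CFKS}; the bounds
involve $W$ only through the integrals defining the two classes.
\end{enumerate}

\subsection{The commutator estimate}

\begin{lemma}\label{lmB}
Let $A,B\in C^1$ and $|\nabla B|\leq\kappa\ax\aB$. For $\ep>0$
there is $c_\ep>0$, depending only on $\ep,\kappa,d$, such that
\[
(\aB u,u)\leq(1+\ep)\bigl(\|\nabla_Au\|^2+c_\ep\|\ax u\|^2\bigr),
\qquad u\in C_0^1(\R^d).
\]
\end{lemma}

\begin{proof}
By density we may take $u\in C_0^\infty$. Write
$\nabla_Au=\xi+i\eta$ with real vectors $\xi,\eta$, and let
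$F=\operatorname{Im}(\bar u\,\nabla_Au)$ be the current. The
relation $[\pa_j-iA_j,\pa_k-iA_k]=-iB_{jk}$ gives
\begin{equation}\label{curl}
B_{jk}|u|^2=2(\xi_j\eta_k-\xi_k\eta_j)-(\pa_jF_k-\pa_kF_j).
\end{equation}
Put $\beta=B/\aB$, so that $|\beta|\leq1$ and
$|\nabla\beta_{jk}|\leq2\kappa\ax$. We have
\[
\sum_{j<k}\beta_{jk}B_{jk}\geq\aB-1,\qquad
2\sum_{j<k}\beta_{jk}(\xi_j\eta_k-\xi_k\eta_j)
\leq2|\xi||\eta|\leq|\nabla_Au|^2,
\]
the second by the Schwarz inequality and Lagrange's identity.
Multiply \eqref{curl} by $\beta_{jk}$, sum over $j<k$, and
integrate the last term by parts. Since
$|F|\leq|u||\nabla_Au|$, we obtain, with $c=c(\kappa,d)$,
\[
(\aB u,u)\leq\|u\|^2+\|\nabla_Au\|^2+c\|\ax u\|\,\|\nabla_Au\|.
\]
Hence $c_\ep=1+c^2/(4\ep)$ will do.
\end{proof}

\section{Relative bounds and selfadjointness}

From now on, the \emph{operator case} and the \emph{form case}
refer to the hypotheses of Theorems \ref{thO} and \ref{thF}
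respectively. Increasing $\theta$ if necessary, we assume
$0\leq\theta<1$. Put $\ep=(1-\theta)/3$, so that
\begin{equation}\label{eps}
\theta(1+\ep)+\ep\leq1-\ep.
\end{equation}
Fix $\lambda\geq\kappa^2+c_\ep$ so large that the relevant
supremum in (F4), for $W=V_2$, is at most $\ep$. The theorems
will hold for all $C_1\geq\lambda$.

All operators that we need belong to one family. For
$z=(t,\mu,\tau)$ in
\[
Z=\{(t,\mu,\tau)\in I\times\R\times\R\colon\mu\geq C(t)+\lambda\}
\]
define, on $C_0^\infty$,
\[
K_z=-\nabla_{A_z}^2+V(t)+\mu\ax^2,\qquad A_z=A(t)-2\tau x.
\]
The magnetic field of $A_z$ is $B=B(t)$ for every $\tau$. We
split $K_z$ as
\begin{gather}
K_z=N_z+(V_2-\theta\aB),\qquad N_z=-\nabla_{A_z}^2+P_z,\notag\\
P_z=V_1+\theta\aB+\mu\ax^2\geq Q^2+\lambda\ax^2,\label{P}
\end{gather}
and write $k_z$ and $n_z$ for the quadratic forms of $K_z$ and
$N_z$.

\begin{lemma}\label{lmR}
Let $z\in Z$ and $u\in C_0^\infty$. In the form case,
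\begin{equation}\label{relF}
(\aB u,u)\leq(1+\ep)n_z(u),\qquad(|V_2|u,u)\leq\ep\,n_z(u).
\end{equation}
In the operator case,
\begin{gather}
\|\aB u\|\leq(1+\ep)\|N_zu\|,\qquad\|V_2u\|\leq\ep\|N_zu\|,
\label{relO}\\
\|\nabla_{A_z}(Qu)\|^2+\|Q^2u\|^2\leq\|N_zu\|^2.\label{Q}
\end{gather}
\end{lemma}

\begin{proof}
The bounds on $V_2$ follow from the choice of $\lambda$ together
with (F1) in the form case and (F2) in the operator case. The
first bound in \eqref{relF} follows from Lemma \ref{lmB} and
\eqref{P}.

In the operator case, let $w>0$ be a $C^1$ function with
$|\nabla w|\leq\kappa\ax w$. Integration by parts and \eqref{P}
give
\begin{align*}
\|N_zu\|\,\|w^2u\|&\geq\operatorname{Re}(N_zu,w^2u)
=n_z(wu)-\|u\nabla w\|^2\\
&\geq\|\nabla_{A_z}(wu)\|^2+c_\ep\|\ax wu\|^2+\|Qwu\|^2.
\end{align*}
Both $w=\aB^{1/2}$ and $w=Q$ are admissible. For $w=\aB^{1/2}$,
Lemma \ref{lmB} applied to $wu$ bounds the last line from below
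by $(1+\ep)^{-1}\|\aB u\|^2$, which proves \eqref{relO}. For
$w=Q$ we get first $\|Q^2u\|\leq\|N_zu\|$ and then \eqref{Q}.
\end{proof}

By \eqref{eps}, the perturbation $V_2-\theta\aB$ is bounded by
$1-\ep$ times $N_z$ or $n_z$. In the operator case, (F2) and the
Kato--Rellich theorem show that $K_z$ is essentially selfadjoint
on $C_0^\infty$, and we set
\begin{equation}\label{normO}
\|u\|_z:=\|K_zu\|\geq\ep\|N_zu\|\geq\ep\lambda\|u\|.
\end{equation}
In the form case,
\begin{equation}\label{normF}
\ep\lambda\|u\|^2\leq\ep\,n_z(u)\leq k_z(u)\leq2n_z(u),
\end{equation}
so $k_z$ is closable by (F3), and we set $\|u\|_z=k_z(u)^{1/2}$.
In either case the domain $\Yg_z$ of the closure is the
completion of $C_0^\infty$ for $\|\cdot\|_z$, and it is
continuously embedded in $\Hg$.

\section{Comparison of Hamiltonians}

In this section $c$ denotes constants independent of $z$, $z'$
and $u$.

\begin{lemma}\label{lmC}
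Let $z,z'\in Z$, $r=|z-z'|$ and $u\in C_0^\infty$. In the
operator case and the form case respectively,
\[
\|(K_{z'}-K_z)u\|\leq c(r+r^2)\|u\|_z,\qquad
|k_{z'}(u)-k_z(u)|\leq c(r+r^2)\|u\|_z^2.
\]
\end{lemma}

\begin{proof}
The vector and scalar potentials of $K_{z'}$ exceed those of
$K_z$ by
\[
a=\int_t^{t'}\dot A(s)\,ds-2(\tau'-\tau)x,\qquad
v=\int_t^{t'}\dot V(s)\,ds+(\mu'-\mu)\ax^2.
\]
Assumption \ref{ass} gives $|a|\leq crQ$,
$|\nabla\cdot a|\leq crQ^2$ and $|\mu'-\mu|\ax^2\leq crQ^2$.

In the operator case we use
\[
K_{z'}-K_z=2ia\cdot\nabla_{A_z}+i(\nabla\cdot a)+|a|^2+v.
\]
Since $|\nabla Q|\leq\kappa^2Q^2$, \eqref{Q} gives
$\|Q\nabla_{A_z}u\|+\|Q^2u\|\leq c\|N_zu\|$. This controls every
term except the integral of $\dot V$. For any $s\in I$, by
\eqref{Wj}, (F1) and (F2),
\begin{align*}
\|W_0(s)u\|&\leq\kappa\|Q^2u\|,\\
\|W_1(s)u\|&\leq\kappa\bigl\||Qu|\bigr\|_{H^1}
\leq\kappa\bigl(\|Qu\|+\|\nabla_{A_z}(Qu)\|\bigr),\\
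\|W_2(s)u\|&\leq\bigl\|W_2(s)(\lambda-\Delta)^{-1}|N_zu|\bigr\|
\leq\kappa\|N_zu\|.
\end{align*}
Thus $\|\dot V(s)u\|\leq c\|N_zu\|$ by \eqref{Q}. Integrate in
$s$ and use \eqref{normO}.

In the form case we use
\[
|k_{z'}(u)-k_z(u)|\leq2\|au\|\,\|\nabla_{A_z}u\|+\|au\|^2
+(|v|u,u).
\]
Here $\|\nabla_{A_z}u\|^2+\|Qu\|^2\leq n_z(u)$ by \eqref{P}, and
\eqref{Vform} and (F1) give
\[
(|\dot V(s)|u,u)\leq\kappa\bigl(\|\nabla|u|\|^2+\|Qu\|^2\bigr)
\leq\kappa\,n_z(u).
\]
Integrate in $s$ and use \eqref{normF}.
\end{proof}

In both cases the lemma implies
\begin{equation}\label{equiv}
\|u\|_{z'}\leq\bigl(1+c(r+r^2)\bigr)\|u\|_z,\qquad z,z'\in Z.
\end{equation}
So all $\Yg_z$ are one space $\Yg$, with equivalent norms. Let
$\Xg=\Hg$ in the operator case, and let $\Xg$ be the dual of
$\Yg$ in the form case. The pairing of $\Xg$ with $\Yg$ is also
written $(\cdot,\cdot)$. We extend operators from $C_0^\infty$ to
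$\Yg$ by continuity. By Lemma \ref{lmC}, with polarization in the
form case, $K_z\in\Bb(\Yg,\Xg)$ is norm continuous in $z$. Hence
\begin{equation}\label{H}
\ax^2=K_{(t,\mu+1,0)}-K_{(t,\mu,0)}\quad\text{and}\quad
H(t)=K_{(t,\mu,0)}-\mu\ax^2
\end{equation}
belong to $\Bb(\Yg,\Xg)$, $H(t)$ is norm continuous, and
$(H(t)u,u)$ is real for $u\in\Yg$.

\begin{lemma}\label{lmG}
$G(\tau)=e^{-i\tau\ax^2}$ is a strongly continuous group in $\Yg$
and in $\Xg$. For $u\in\Yg$ and $(t,\mu,\tau)\in Z$ we have, in
$\Xg$,
\begin{equation}\label{G}
K_{(t,\mu,\tau)}G(\tau)u=G(\tau)K_{(t,\mu,0)}u,\qquad
i\pa_\tau G(\tau)u=G(\tau)\ax^2u=\ax^2G(\tau)u.
\end{equation}
\end{lemma}

\begin{proof}
For $u\in C_0^\infty$, the identities \eqref{G} and the
continuity of $\tau\mapsto G(\tau)u\in\Yg$ follow by
differentiation. They give
$\|G(\tau)u\|_{(t,\mu,\tau)}=\|u\|_{(t,\mu,0)}$. By
\eqref{equiv}, $G(\tau)$ is therefore bounded in $\Yg$, locally
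uniformly in $\tau$. The same holds in $\Xg$, by unitarity or by
duality. Since $C_0^\infty$ is dense in both spaces, all
assertions extend, the differential equation in its integrated
form.
\end{proof}

\section{Proof of Theorems \ref{thO} and \ref{thF}}

\paragraph{Existence.}
Let $J\subset I$ be a compact interval. Take the constant
$\mu=\max_JC+\lambda$ and put $z(t)=(t,\mu,\mu t)$ and
$K(t)=K_{z(t)}$. Let $\Yg_t$ be $\Yg$ with the norm
$\|\cdot\|_{z(t)}$. Let $\Xg_t$ be $\Hg$ in the operator case and
the dual of $\Yg_t$ in the form case. By \eqref{equiv} these
norms change at most by a factor $e^{c|t-s|}$, with $c$ depending
on $J$. If $S$ is the selfadjoint operator in $\Hg$ given by the
closure of $K_{z(t)}$ or $k_{z(t)}$, the norms of $\Yg_t$ and
$\Xg_t$ are $\|Su\|$ and $\|u\|$ in the first case, and
$\|S^{1/2}u\|$ and $\|S^{-1/2}u\|$ in the second. So the
selfadjointness conditions of Theorem \ref{thK} hold by the
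spectral theorem. With $\tilde U$ from that theorem, define
\[
U(t,s)=G(-\mu t)\,\tilde U(t,s)\,G(\mu s),\qquad t,s\in J.
\]
This family obeys the composition law. Each factor is strongly
continuous in $\Xg$ and in $\Yg$, and is differentiable in $\Xg$
on vectors of $\Yg$. The product rule therefore applies, and
\eqref{G} and \eqref{H} give, for $\ph\in\Yg$,
\begin{align*}
i\pa_tU(t,s)\ph&=(K_{(t,\mu,0)}-\mu\ax^2)U(t,s)\ph=H(t)U(t,s)\ph,\\
i\pa_sU(t,s)\ph&=-U(t,s)(K_{(s,\mu,0)}-\mu\ax^2)\ph=-U(t,s)H(s)\ph.
\end{align*}
Both right-hand sides are jointly continuous in $\Xg$.

\paragraph{Unitarity and uniqueness.}
If $u\in C(J,\Yg)\cap C^1(J,\Xg)$ solves $i\dot u=H(t)u$, then
\[
\frac{d}{dt}\|u\|^2=2\operatorname{Re}(\dot u,u)
=2\operatorname{Im}(H(t)u,u)=0.
\]
Such a solution is thus determined by its value at one time. This
proves the uniqueness assertions, and shows that the families
built on different $J$ fit together on $I$. It also shows that
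$U(t,s)$ preserves the norm of $\Hg$. As $U(t,s)\Yg=\Yg$ is
dense, $U(t,s)$ is a strongly continuous family of unitary
operators in $\Hg$.

For $\ph\in\Yg$ and a test function $\psi(t,x)$, \eqref{eqs}
gives
\[
\int\bigl(U(t,s)\ph,(i\pa_t-H(t))\psi(t)\bigr)\,dt=0,
\]
which is \eqref{Seq} in the sense of distributions. In the
operator case $(i\pa_t-H(t))\psi(t)$ is continuous in $\Hg$, so
this identity extends to all $\ph\in\Hg$. This proves (b) in both
theorems, once the spaces are identified as in (a).

\paragraph{Statement (a) of Theorem \ref{thO}.}
For $z=(t,C(t)+C_1,0)$ we have $H_0(t)=K_z$. Hence $H_0(t)$ is
essentially selfadjoint and $\Dg=\Yg$. By \eqref{H}, the closure
of $H(t)|_{C_0^\infty}$ extends $H(t)\in\Bb(\Dg,\Hg)$.

That this closure is selfadjoint has not been used, and now
follows by Nelson's argument \cite[Theorem VIII.10]{RS}. Freeze
the potentials at $t_0$. They satisfy our hypotheses on $I=\R$,
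with the same $\Dg$; let $U$ be their propagator. If $f\in\Hg$ is
orthogonal to $(H(t_0)\pm i)C_0^\infty$, it is orthogonal to
$(H(t_0)\pm i)\Dg$. For $\ph\in\Dg$ the function
$g(t)=(U(t,0)\ph,f)$ then satisfies $g'=\mp g$ and is bounded on
$\R$. Thus $(\ph,f)=g(0)=0$, and $f=0$.

\paragraph{Statement (a) of Theorem \ref{thF}.}
For the same $z$ we have $q_0(t)=k_z$ and
$P_z=\tilde V_1+\theta\aB$. By \eqref{normF} and (F3), $q_0(t)$
is strictly positive and closable, and
\[
\Yg=\{u\in L^2\colon\nabla_{A(t)}u,\ P_z^{1/2}u\in L^2\}.
\]
By Fatou's lemma \eqref{relF} extends to $u\in\Yg$. Since
$P_z+\aB$ is comparable to $|B|+|\tilde V_1|+\ax^2$, this gives
\eqref{Y}. It also shows that each integral in $q_0(t)$ and in
$(H(t)u,v)$ is continuous on $\Yg$, so the formulas for them
remain valid there. Norm continuity of $H(t)$ was noted after
\eqref{H}. Finally, (F1) and $P_z\geq Q^2$ give
$|u|\in D(L_Q^{1/2})$ for $u\in\Yg$. \qed

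\end{document}
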